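# Vector Scheduling in the Secretary Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much a random arrival order helps in Vector Scheduling. Jobs are $d$-dimensional vectors. An online algorithm places each of them on one of $m$ identical machines and tries to keep the largest load in any coordinate small. For worst-case orders the optimal competitive ratio is known to be $\Theta(\log d/\log\log d)$.

We show that for all $m\ge d$ the optimal ratio under a uniformly random order is $\Theta(\log s/\log\log s)$, where $s=d/\log m$ and the expression is read as a constant for bounded $s$. Thus random arrival gains only a constant factor for $d\le m\le \exp(d^{0.99})$. Once $m$ is exponential in $d$, the ratio no longer depends on the dimension.

We also prove that under worst-case orders the ratio remains $\Theta(\log d/\log\log d)$ for every $m\ge d$. All lower bounds hold for randomized algorithms with unlimited running time.

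## 1 Introduction

Vector scheduling is the multidimensional form of makespan minimization. The input is a set $\mathcal J$ of $n$ jobs. Each job is a vector in $\mathbb R_{\ge0}^d$ that lists its demands for $d$ resources, such as processor time, memory and bandwidth. The jobs have to be distributed over $m$ identical machines. The load of a machine is the sum of its jobs, and the *makespan* is the largest coordinate of any load.

An online algorithm $A$ sees one job at a time and must fix its machine before the next job appears. In the *adversarial model* an oblivious adversary picks both $\mathcal J$ and the order $\sigma$. The competitive ratio is then $\sup_{\mathcal J,\sigma}\mathbf E[A(\mathcal J^\sigma)]/\mathrm{OPT}(\mathcal J)$, where $\mathrm{OPT}$ denotes the optimal makespan.

In the *secretary model*, also called the random-order model, the adversary picks only $\mathcal J$. The order is uniformly random and the algorithm knows $n$. The expectation now ranges over $\sigma$ as well.

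For $d=1$ random orders are known to improve the ratio by a constant factor. For large $d$ the adversarial ratio is unbounded, so more could be gained. The known lower bounds depend on a carefully chosen order, and it has been unclear whether any growth in $d$ survives when the input is shuffled. This paper answers that question for all $m\ge d$.

**Previous work:** Graham [10] showed that greedy scheduling is $(2-1/m)$-competitive for $d=1$. Chekuri and Khanna [8] introduced the vector problem and gave an offline $O(\log^2 d)$-approximation. Azar et al. [5] and Meyerson et al. [14] obtained online ratios of $O(\log d)$. Im, Kell, Kulkarni and Panigrahi [12] proved the tight deterministic bound $\Theta(\log d/\log\log d)$. Their lower bound uses a number of machines that is polylogarithmic in $d$. Azar, Cohen and Panigrahi [6] extended the lower bound to randomized algorithms. Offline, Sandeep [17] ruled out polynomial-time $(\log d)^{1-\varepsilon}$-approximations under a complexity assumption.

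For scalar jobs in random order, Albers and Janke achieved the ratio $1.8478$ without knowledge of $n$ [2] and $1.535$ with it [3], both as $m\to\infty$. For scalar jobs on unrelated machines, Im et al. [13] gave bounds of $\Omega(\sqrt{\log m})$ and $O(\log m/\log\log m)$. A recent preprint [20] announces tight bounds for that problem.

Less is known for vectors. Molinaro [15] treats a general load balancing problem in random order. His additive error is at least logarithmic in the number of resources, which here is $md$. Naori and Raz [16] study multidimensional profit maximization. Ayyadevara et al. [4] consider bin packing of i.i.d. vectors with independent coordinates. Yoneda and Yoneda [19] show that random arrival greatly helps in graph coloring, the usual source of hard vector instances. For vector scheduling in the secretary model we know of no earlier ratio below $O(\log d/\log\log d)$, and of no earlier superconstant lower bound.

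**Our contribution:** Let $c^{\rm rom}(m,d)$ and $c^{\rm adv}(m,d)$ be the optimal ratios of randomized algorithms in the two models. Put
$$\psi(s)=\frac{\ln(s+16)}{\ln\ln(s+16)}.$$

**Theorem 1.** *For all $m\ge d\ge2$,*
$$c^{\rm rom}(m,d)=\Theta\big(\psi(d/\ln m)\big)\qquad\text{and}\qquad c^{\rm adv}(m,d)=\Theta\big(\psi(d)\big).$$

In particular, the worst case over $m$ is $\Theta(\log d/\log\log d)$ in both models. For $m\ge d$, random arrival gains more than a constant factor precisely when $\ln m\ge d^{1-o(1)}$. The upper bound holds for every $m$. When $m$ is smaller than every fixed power of $d$, we do not prove a matching lower bound. Our algorithm uses exhaustive search, and we make no claim about its running time.

The algorithm turns a short sample into a forecast of the input and schedules the forecast as placeholders. Unless $m$ is huge, a real job need not resemble any placeholder in all coordinates. We therefore compare jobs with placeholders only in the few coordinates where a machine has received unusually much load. In all other coordinates they have to agree only on average. This leaves so few kinds of placeholders that the sample suffices to learn how to distribute jobs among them.

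From Albers and Janke [3] we use the sample-based estimate of $\mathrm{OPT}$, the separate treatment of huge jobs, placeholders, and the reduction to stable inputs. Assigning items by prices learned from a sample goes back to Devanur and Hayes [9].

The lower bound hides the optimal schedule among many overlapping candidates, an idea of Babaioff, Immorlica and Kleinberg [7]. The difficulty is to achieve this in few dimensions. Our candidates are lines with directions on a parabola, as in Wenger's graphs [18], but over a polynomial ring. Evaluating the polynomials maps the construction to one small graph. Subsets of that graph become coordinates, in the manner of [8, 12]. To analyze the planted input we compare it with a uniform one, as Achlioptas and Coja-Oghlan [1] do for constraint satisfaction.

## 2 Notation

The *size* of a job $p$ is $\|p\|=\max_k p_k$. Sets of jobs may contain repetitions, and we assume $\mathrm{OPT}>0$. For a function $h$ and a multiset $S$ we write $h(S)=\sum_{x\in S}h(x)$. Inequalities between vectors are coordinatewise, and $[L]=\{1,\dots,L\}$. All hidden constants are absolute.

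## 3 Basic properties

We use one scheduling result as a black box.

**Theorem 2 ([12]).** *There is an online algorithm that is $O(\psi(d))$-competitive in the adversarial model for every $m$.*

**Proposition 3.** *Every job has size at most $\mathrm{OPT}$. On each machine of an optimal schedule the sizes sum to at most $d\cdot\mathrm{OPT}$. Every schedule has makespan at most $m\cdot\mathrm{OPT}$.*

*Proof.* The first claim is clear. The second holds because a size is at most the sum of the $d$ entries. For the third, the total demand in each coordinate is at most $m\cdot \mathrm{OPT}$. ∎

The following standard tail bounds are proved in Appendix A.

**Lemma 4.** *Let $t\ge0$.*

*(a) Let $h$ take values in $[0,1]$, let $S$ be a uniformly random subset of given cardinality of a finite set, and let $\mu=\mathbf E[h(S)]$. Each of the events $h(S)\ge2\mu+t$ and $h(S)\le\mu/2-t$ has probability at most $e^{-t}$.*

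*(b) Let $V_1,V_2,\ldots\in[0,1]$ be a finite random sequence with $\sum_i\mathbf E[V_i\mid\text{past}]\le\mu$. Then $\mathbf P[\sum_iV_i\ge2\mu+t]\le e^{-t}$.*

*(c) Let $V_1,V_2,\ldots\in[0,1]$ satisfy $\mathbf E[V_i\mid\text{past}]\le\beta$, and let $K\ge1$. With probability at least $1-K^{-K}$, all partial sums $\sum_{i\le j}(V_i-K\beta)$ stay below $K$.*

## 4 The new algorithm

Let $m_*$ be a sufficiently large absolute constant. An input is *simple* if $n\le m$, or $m<m_*$, or $d\ln m>m^{0.01}$. In the first case each job gets its own machine. In the other two cases we run the algorithm of Theorem 2.

For the remaining inputs, let $K\ge3$ be the least integer with $K^{K-2}\ge30d/\ln m$. Then $K=O(\psi(d/\ln m))$. Set
$$\varepsilon=K^{-K},\quad N=\lceil32dm\ln m\rceil,\quad M=\lfloor m^{0.1}\rfloor,\quad\Delta=m^{0.2},\quad n_0=\Big\lfloor\frac n{128}\Big\rfloor,\quad n_1=\Big\lceil\frac n{8d}\Big\rceil.$$
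Many jobs are first put into *bins*. The $i$-th bin that we open is placed on machine $i \bmod m$. A *reserve bin* is opened for a single job and never used again.

**Sampling.** The first $n_1$ jobs form the sample $S_1$, and the next $n_1$ jobs form the sample $S_2$. Each of these jobs goes to a machine on which the sum of sizes is currently least. Let
$$B=\max\Big(\max_{p\in S_1}\|p\|,\ \frac1m\sum_{p\in S_1}\|p\|\Big).$$
A job is *huge* if $\|p\|>B$, *tiny* if $\|p\|\le B/\ln m$, and *normal* otherwise. After the samples, each huge job gets a reserve bin and each tiny job goes to a uniformly random machine. It remains to treat normal jobs. There are none if $B=0$, so assume $B>0$.

Let $I=\lceil\log_2(d\ln m)\rceil$ and $U=\{B2^{-i}:0\le i\le I\}^d$. The *type* of a normal job is the least vector in $U$ that dominates it. From now on we replace normal jobs by their types, which can only increase loads.

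**Tables and tests.** For $x\in U$ let $\chi_0(x)=1$ and $\chi_k(x)=x_k/B$ for $k\in[d]$. Let $\gamma=1/((d+1)N)$. A *table* $P$ consists of

- *bounds* $u_1,\dots,u_M\in U$, and
- *prices* $w_0$ and $w_{c,k}$, for $c\in[M]$ and $0\le k\le d$, all in $\{0,\gamma,2\gamma,\dots,1\}$.

Option $c\in[M]$ is available to $x$ if $x\le u_c$, and it costs $\sum_kw_{c,k}\chi_k(x)$. Option $0$ is always available and costs $w_0$. Let $P(x)$ be the cheapest available option, with ties broken by index.

The *tests* are the functions
$$h_{P,c,k}(x)=\mathbf 1[P(x)=c]\cdot\chi_k(x)\in[0,1],\qquad 0\le c\le M,\quad 0\le k\le d.$$
We let them vanish on jobs that are not normal. Since $|U|\le m^d$ and $1/\gamma<m^2$, the number of tests is
$$\exp(O(Md\ln m))=\exp(O(m^{0.11})).\tag{1}$$

A random table can imitate any partition into $M$ classes.

**Lemma 5.** *Let $Y$ be a multiset of at most $N$ types, partitioned into $Y_1,\dots,Y_M$. Let $u_1,\dots,u_M\in U$ satisfy $y\le u_c$ for all $y\in Y_c$. There is a distribution on tables with these bounds such that*
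$$\mathbf E_P[h_{P,0,0}(Y)]\le1\qquad\text{and}\qquad\mathbf E_P[h_{P,c,k}(Y)]\le\chi_k(Y_c)+1\quad(c\in[M],\ 0\le k\le d).$$

*Proof.* By the minimax theorem it suffices to satisfy each convex combination of these inequalities by a single table. Let $w_0$ and $w_{c,k}$ be the coefficients of the combination. Round them up to multiples of $\gamma$ and use them as the prices of $P$.

The combined left-hand side is at most the total cost that the types in $Y$ pay under $P$. Each $y\in Y_c$ pays at most the cost of option $c$. Hence the total is at most
$$\sum_{c,k}w_{c,k}\chi_k(Y_c)+\gamma(d+1)|Y|\le\sum_{c,k}w_{c,k}\chi_k(Y_c)+1.\qquad∎$$

**The forecast.** Let $\varphi=n_1/(n-n_1)$ and $\hat h=h(S_2)/\varphi$. Consider all multisets $T$ of at most $N$ types such that
$$\hat h\le2h(T)+\Delta\quad\text{for every test }h.\tag{2}$$
The *forecast* is such a multiset with least $\mathrm{OPT}(T)$. If there is none, the remaining jobs are scheduled arbitrarily.

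Let $Q$ be the least number $2^jB$, with $j\ge0$ an integer, that exceeds $\mathrm{OPT}(T)$. **We measure all loads in units of $Q$.** Then $B$ and all entries of types are powers of two that do not exceed $1$.

The elements of $T$ are called *placeholders*. Take an optimal schedule of $T$ and split each machine into groups of at most $\lceil N/m\rceil\le m^{0.1}$ placeholders. This yields at most $2m$ groups, which we call *plans*. Each plan has load less than $1$ in every coordinate.

**Phases and states.** The jobs after the samples are divided into at most $129$ consecutive *phases* of at most $n_0$ jobs. Each arrival, normal or not, is one *step*. A phase starts with a fresh copy of the plans and one new bin per plan. It never uses bins of other phases.

Every open bin of the phase holds exactly one plan. For each coordinate $k$ it maintains three values.

- The *level* $\ell_k$ is an integer, initially $0$. An entry $x_k$ of a job entering the bin is *covered* if $x_k>2^{-\ell_k}$, and *free* otherwise.
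- The *budget* $r_k$ is the least multiple of $2^{-\ell_k}$ that strictly exceeds the $k$-th load of the bin's current plan. Thus $0<r_k\le1$.
- The *excess* is $\xi_k=W-K\tau/n_0$. Here $\tau$ is the number of steps since $\ell_k$ took its present value, and $W$ is the sum of the free $k$-th entries the bin has received in these steps.

The *state* of the bin is $(\ell,r)$. A placeholder $y$ in its plan has the *class* $(\ell,r,u)$, where $u_k=\max(y_k,2^{-\ell_k})$. The bound of this class is the type with entries $\min(u_k,B)$.

Let $Y$ be the multiset of placeholders currently in the plans. We will see that at most $M$ classes occur. We denote them by $Y_1,\dots,Y_M$, adding empty classes with arbitrary bounds if needed. A class is *large* if it contains at least $\sqrt m$ placeholders.

**Statement of the algorithm:** A normal job is treated as follows.

> **Algorithm 1.** *Placing a normal job of type $x$.*
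>
> 1. Draw a table $P$ according to Lemma 5, applied to the current classes. Let $c=P(x)$.
> 2. If $c=0$ or $Y_c$ is not large, *reject* the job: put it into a reserve bin and stop.
> 3. Pick $y\in Y_c$ uniformly at random. Let $b'$ be the bin whose plan contains $y$.
> 4. Pick $b$ uniformly among the open bins with the same state as $b'$. Exchange the plans of $b$ and $b'$.
> 5. Put the job into $b$ and delete $y$ from the plan of $b$.
> 6. For every $k$ with $\xi_k\ge K2^{-\ell_k}$ in $b$, increase $\ell_k$ by one.
> 7. If now $\sum_k\ell_k>4d\varepsilon$, close $b$ and hand its plan to a new empty bin.

The exchange in line 4 changes no state. It ensures that each bin is exposed only to the *average* of the plans in its state.

## 5 Analysis of the algorithm

**Theorem 6.** *For all $m\ge2$ and $d\ge1$, the algorithm is $O(\psi(d/\ln m))$-competitive in the secretary model.*

**Corollary 7.** *If $m\ge2^{\Omega(d)}$, vector scheduling in the secretary model has a constant competitive ratio.*

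The proof rests on three Main Lemmas, all concerning inputs that are not simple. The first holds for every order.

**Main Lemma 1.** *At most $M$ classes occur at any time. Every bin other than a reserve bin has load at most $(3K+3)Q$ in each coordinate.*

Let $X$ be the multiset of types of the normal jobs outside $S_1$.

**Definition 8.** The samples are *stable* if the following conditions hold.

- $B\le\mathrm{OPT}$.
- There are at most $m$ huge jobs and at most $N$ normal jobs.
- Every test satisfies $h(X)/2-\Delta\le\hat h\le2h(X)+\Delta$.

**Main Lemma 2.** *The samples are stable with probability $1-O(1/m)$. For stable samples with $B>0$ the forecast exists, $Q\le6\,\mathrm{OPT}$, and every test satisfies $h(X)\le4h(T)+4\Delta$.*

A phase is *representative* as long as $h(T)\le2h(Y)+\Delta$ holds for every test. This is true at its start, when $Y=T$.

**Main Lemma 3.** *Condition on any stable samples. Each phase stays representative with probability at least $1-1/m$. Until it ends or stops being representative, it opens at most $5m$ bins for normal jobs in expectation.*

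*Proof of Theorem 6.* We begin with simple inputs. For $n\le m$ the schedule is optimal. For $m<m_*$ Proposition 3 gives a constant ratio. If $m\ge m_*$ and $d\ln m>m^{0.01}$, then $d>m^{0.005}$. Hence $d/\ln m\ge d/(200\ln d)$ and $\psi(d)=O(\psi(d/\ln m))$, so Theorem 2 suffices.

For the other inputs we bound three contributions to the makespan.

*Sampled jobs* contribute at most $\mathrm{OPT}+\frac1m\sum_{p\in S_1\cup S_2}\|p\|$. Since $n_1/n\le1/(4d)$, Proposition 3 bounds the expectation of this by $1.5\,\mathrm{OPT}$.

*Tiny jobs* have size at most $\mathrm{OPT}/\ln m$ if the samples are stable. Their expected load on a given machine and coordinate is at most $\mathrm{OPT}$. By Lemma 4(b) with $\mu=\ln m$ and $t=3\ln m$, this load exceeds $5\,\mathrm{OPT}$ with probability at most $m^{-3}$. There are at most $m^2$ pairs of a machine and a coordinate.

Let $G$ be the event that the samples are stable, all phases stay representative, and tiny jobs contribute at most $5\,\mathrm{OPT}$. It fails with probability $O(1/m)$. By Proposition 3, its failure adds $O(\mathrm{OPT})$ to the expected makespan.

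Finally consider the *bins*, and let $Z$ be their total number. On $G$ each bin has load at most $6(3K+3)\mathrm{OPT}$, and each machine carries at most $1+Z/m$ bins. Counting huge jobs and phases gives $\mathbf E[Z\mathbf 1_G]\le m+129\cdot5m$. The expected makespan is therefore $O(K)\cdot\mathrm{OPT}$. ∎

### 5.1 Guarantees for every order. Proof of Main Lemma 1

We first count classes. At the start of a step every open bin satisfies $|\ell|:=\sum_k\ell_k\le a$, where $a=4d\varepsilon$. Given $\ell_k$, there are $2^{\ell_k}$ possible values of $r_k$ and at most $\ell_k+1\le2^{\ell_k}$ possible values of $u_k$. So the number of classes is at most
$$\sum_{|\ell|\le a}4^{|\ell|}\le\varepsilon^{-a}\sum_{\ell}(4\varepsilon)^{|\ell|}=\varepsilon^{-a}(1-4\varepsilon)^{-d}\le\exp\big(d\varepsilon(4K\ln K+8)\big).$$
For $K\ge3$ we have $4K\ln K+8\le3K^2$. By the choice of $K$ the exponent is at most $3dK^{2-K}\le0.1\ln m$, as required.

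Now fix a bin and a coordinate $k$. Its budget $r_k$ never increases. Exchanging plans preserves it, while deleting a placeholder or refining the grid can only lower it.

Suppose the bin receives a covered entry $x_k$. The type $x$ respects the bound of its class, so $2^{-\ell_k}<x_k\le\max(y_k,2^{-\ell_k})$. Thus $y_k\ge x_k$, and the power of two $y_k$ is a multiple of $2^{-\ell_k}$. Deleting $y$ therefore lowers $r_k$ by exactly $y_k$. It follows that the covered entries sum to at most $1$.

For the free entries, consider the steps the bin spends at level $\ell_k=j$, say $\tau_j$ many. Before the last of them the excess is below $K2^{-j}$, and one step adds at most $2^{-j}$. So the free entries received at this level sum to at most $(K+1)2^{-j}+K\tau_j/n_0$. Since $\sum_j\tau_j\le n_0$, all free entries sum to at most $3K+2$. ∎

### 5.2 Stable samples. Proof of Main Lemma 2

We have $1/(8d)\le n_1/n\le1/(4d)$. We apply Lemma 4(a) to $S_1$ three times.

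First, take $h(p)=\|p\|/\mathrm{OPT}$. Proposition 3 gives $\mu\le m/4$. So with probability at least $1-e^{-m/2}$ the sizes in $S_1$ sum to at most $m\cdot\mathrm{OPT}$. Then $B\le\mathrm{OPT}$.

Second, with probability at least $1-e^{-m/(16d)}$ the sample $S_1$ contains one of the $m$ largest jobs. Then there are at most $m$ huge jobs.

Third, suppose $n>N$ and consider the $N$ largest jobs. In expectation at least $4m\ln m$ of them lie in $S_1$. With probability at least $1-e^{-m\ln m}$, more than $m\ln m$ of them do. The sizes in $S_1$ sum to at most $mB$, so one of these jobs has size at most $B/\ln m$. Then there are at most $N$ normal jobs.

Now condition on $S_1$, which fixes $B$, $X$ and the tests. The sample $S_2$ is a uniformly random $\varphi$-fraction of the other jobs. By Lemma 4(a), a given test violates the last condition of Definition 8 with probability at most $2e^{-\varphi\Delta}\le2\exp(-m^{0.19}/8)$. A union bound using (1) completes the first claim.

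Assume the samples are stable. Then $X$ has at most $N$ elements and satisfies (2), so the forecast exists and $\mathrm{OPT}(T)\le\mathrm{OPT}(X)$.

Rounding turns an entry $p_k$ into at most $2p_k+B/(d\ln m)$. By Proposition 3, a machine of an optimal schedule holds at most $d\cdot\mathrm{OPT}\cdot\ln m/B$ normal jobs. Hence $\mathrm{OPT}(X)\le3\,\mathrm{OPT}$ and
$$Q\le\max(B,2\,\mathrm{OPT}(T))\le6\,\mathrm{OPT}.$$
Finally, stability and (2) give $h(X)\le2\hat h+2\Delta\le4h(T)+4\Delta$. ∎

### 5.3 A single phase. Proof of Main Lemma 3

Fix stable samples and a phase. The *past* consists of the samples and the earlier jobs and random choices of this phase. We do not condition on other phases. We stop observing the phase as soon as it is no longer representative.

Given the past, the next job is uniform among at least $n-2n_1-n_0\ge n/2$ jobs outside the samples. By Main Lemma 2 and representativeness, $h(X)\le8h(Y)+8\Delta$ for every test $h$. So $h$ has expectation at most $\frac{16}n(h(Y)+\Delta)$ on the next job.

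The table in line 1 is independent of that job. Lemma 5 therefore yields, conditionally on the past,
$$\mathbf E\big[\mathbf 1[P(x)=c]\,\chi_k(x)\big]\le\frac{16}n\big(\chi_k(Y_c)+2\Delta\big).\tag{3}$$
This holds for $c\in[M]$ and all $k$, and also for $c=k=0$ if we set $Y_0=\emptyset$. The indicator is zero when the job is not normal.

**The phase stays representative.** Apply (3) with $k=0$. A given placeholder of a large class is deleted in this step with probability at most $32/n$, because $2\Delta\le\sqrt m$. Other placeholders are not deleted.

For a test $h$, the decrease of $h(Y)$ in one step thus lies in $[0,1]$ and has conditional expectation at most $32h(T)/n$. Over the phase these expectations sum to at most $h(T)/4$. The inequality $h(T)\le2h(Y)+\Delta$ fails only if the total decrease exceeds $h(T)/2+\Delta/2$. By Lemma 4(b) this has probability at most $e^{-\Delta/2}$. By (1), the union over all tests has probability at most $1/m$.

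**Few jobs are rejected.** Sum (3) with $k=0$ over $c=0$ and the classes that are not large. The rejection probability in one step is at most $\frac{16}n(M+1)(\sqrt m+2\Delta)$. The expected number of rejections is $O(m^{0.6})\le m$.

**Few bins are closed.** Fix an open bin $b$ and a coordinate $k$. Let $g$ be the number of open bins that share the state of $b$. We claim
$$\mathbf E\big[x_k\cdot\mathbf 1[\text{the job enters }b]\ \big|\ \text{past}\big]\le1/n_0.\tag{4}$$
If no large class belongs to this state, $b$ receives nothing. Otherwise $g\ge m^{0.4}\ge2M\Delta$, since each plan has at most $m^{0.1}$ placeholders.

Multiply (3) by $B\le1$ and sum over the classes of this state. Their placeholders make up $g$ plans, so their $k$-th entries sum to at most $g$. The resulting bound is $\frac{16}n(g+2M\Delta)\le32g/n$. Line 4 chooses uniformly among the $g$ bins. So the left-hand side of (4) is at most $32/n\le1/n_0$.

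Suppose coordinate $k$ of $b$ has just reached level $j$. For the $i$-th subsequent step at this level, let $V_i$ be $2^j$ times the free $k$-th entry that $b$ receives, and $0$ if there is none. Then $V_i\in[0,1]$. By (4) its conditional expectation is at most $\beta=2^j/n_0$.

The level increases exactly when a partial sum of the terms $V_i-K\beta$ reaches $K$. By Lemma 4(c) this has conditional probability at most $\varepsilon$. So, given the past when $b$ is opened, coordinate $k$ reaches level $j$ with probability at most $\varepsilon^j$.

The final value of $|\ell|$ therefore has expectation at most $d\varepsilon/(1-\varepsilon)\le2d\varepsilon$. By Markov's inequality, $b$ is closed with probability at most $1/2$.

Let $Z'$ count the bins of the phase that ever hold a plan. At most $2m$ exist initially, and each further one replaces a closed bin. Hence $\mathbf E[Z']\le2m+\mathbf E[Z']/2$. As $Z'$ is bounded, $\mathbf E[Z']\le4m$. Adding the reserve bins of rejected jobs gives $5m$. ∎

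## 6 Lower bounds

**Theorem 9.** *For all $m\ge2$ and $d\ge1$ we have $c^{\rm rom}(m,d)=\Omega\big(\psi(\min(m,d/\ln m))\big)$.*

**Theorem 10.** *For all $m\ge d\ge2$ we have $c^{\rm adv}(m,d)=\Omega(\psi(d))$.*

Together with Theorems 2 and 6, these prove Theorem 1. Both follow from one construction.

A *packing algorithm* is an online algorithm that puts each job into one of a given set of bins or discards it. It may never exceed the capacity of a bin in any coordinate.

**Proposition 11.** *Let $K\ge2$, $L\ge8K$ and $m\ge L^{40L}$ be integers, and let $n=Lm$. There is a distribution on sets of $n$ nonzero $0/1$-jobs in at most $L^{8K}\ln m$ dimensions with the following properties.*

- *Every such set has optimal makespan $1$ on $m$ machines.*
- *Let the jobs arrive in random order. Any packing algorithm with at most $n/(8K)$ bins of capacity $K-1$ packs $n/2$ or more jobs with probability at most $0.01$.*

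### 6.1 Points, lines and jobs

Note that $L\ge16$. Choose a prime $q\in[L^3,2L^3]$ and regard $[L]$ as a subset of $\mathbb F_q$. Put
$$W=\lceil mL^9/q^{12L}\rceil,\qquad\rho=\frac m{Wq^{12L}}.$$
Since $q^{12L}\le L^{40L}\le m$, we have $L^{-9}/2\le\rho\le L^{-9}$.

A *point* is a tuple $(i,f,g,w)$ with $i\in[L]$, $w\in[W]$ and polynomials $f,g$ over $\mathbb F_q$ of degrees less than $4L$ and $8L$, respectively. We call $i$ its *part*. Each part has $m/\rho$ points. The set $V$ of all points has $|V|=n/\rho\le m^2$ elements.

A *line* is a set
$$\{(i,\ f+iz,\ g+iz^2,\ w):i\in[L]\},$$
where $f,g,w$ are as above and $z$ is a polynomial of degree less than $4L$. Two points determine at most one line, and every point lies on $q^{4L}$ lines. So the set $\Lambda$ of lines has $q^{4L}m/\rho$ elements.

Two points are *collinear* if they are distinct and lie on a common line. For $(i,f,g,w)$ and $(i',f',g',w')$ this means
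$$i\ne i',\qquad w=w',\qquad(i-i')(g-g')=(f-f')^2.\tag{5}$$

**Lemma 12.** *At most $2L$ points are collinear with both of two distinct points.*

*Proof.* Let the two points be $(i_1,f_1,g_1,w)$ and $(i_2,f_2,g_2,w)$. Their last components must agree for the count to be nonzero. Fix a part $i\notin\{i_1,i_2\}$ and put $\alpha=i-i_1$ and $\beta=i-i_2$.

A point of part $i$ collinear with the first point has the form $(i,f_1+\alpha z,g_1+\alpha z^2,w)$. By (5), it is collinear with the second point only if
$$\alpha(\alpha-\beta)z^2+2\alpha(f_1-f_2)z+(f_1-f_2)^2-\beta(g_1-g_2)=0.$$
Since $q$ is odd, all three coefficients vanish only if the two points coincide. The polynomials over $\mathbb F_q$ form an integral domain, so there are at most two solutions $z$. ∎

**Lemma 13.** *Each point can be assigned a nonzero $0/1$-job in at most $L^{8K}\ln m$ dimensions such that:*

*(a) the jobs of a line have disjoint supports;*

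*(b) any $K$ pairwise non-collinear points, repetitions allowed, have entry $1$ in a common coordinate.*

*Proof.* Let $H$ be the graph on $[L]\times\mathbb F_q^2$ in which $(i,x,y)$ and $(i',x',y')$ are adjacent if $i\ne i'$ and $(i-i')(y-y')=(x-x')^2$. For $a\in\mathbb F_q$ and $\eta:[W]\to\mathbb F_q$ define the *projection*
$$\pi(i,f,g,w)=\big(i,\ f(a),\ g(a)+\eta(w)\big).$$
By (5), every projection maps collinear points to adjacent vertices.

Choose $a$ and $\eta$ uniformly at random and consider two non-collinear points. There are three cases.

- If $i=i'$, their images are never adjacent.
- If $i\ne i'$ and $w\ne w'$, their images are adjacent with probability $1/q$.
- Otherwise, adjacency requires $a$ to be a root of the nonzero polynomial $(i-i')(g-g')-(f-f')^2$. This has probability at most $8L/q$.

Since $\binom K2\cdot8L/q\le1/2$, any $K$ pairwise non-collinear points are mapped to an independent set with probability at least $1/2$.

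Draw $\nu=\lceil2K\log_2m\rceil+1$ independent projections. As $|V|^K2^{-\nu}<1$, we can fix them so that each such $K$-tuple is mapped to an independent set by at least one of them.

Create a coordinate $(\pi,D)$ for each fixed projection $\pi$ and each nonempty independent set $D$ of $H$ with at most $K$ vertices. A point $v$ has entry $1$ there if and only if $\pi(v)\in D$. Claims (a) and (b) follow, and the singletons $D$ make every job nonzero.

The number of coordinates is at most $\nu(Lq^2)^K$. This is at most $L\ln m\cdot L^{7.5K}\le L^{8K}\ln m$. ∎

### 6.2 The hard input. Proof of Proposition 11

Draw lines $\lambda_1,\dots,\lambda_m$ independently and uniformly from $\Lambda$. The input consists of their $n$ points, with multiplicity. By Lemma 13(a), its optimal makespan is $1$.

We may fix the random bits of the packing algorithm and reveal the points to it. Call a sequence in $V^n$ *good* if the algorithm packs at least $n/2$ of its jobs. We show that good sequences are few, and that typical input sequences are individually unlikely.

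**Lemma 14.** *There are at most $(|V|/16)^n$ good sequences.*

*Proof.* Call a point *predictable* for a bin if it already occurs in the bin or is collinear with two distinct points in it.

Consider the jobs of a bin that were not predictable for it on arrival. They are distinct, and each is collinear with at most one earlier one. Their collinearity graph is thus a forest. A forest on $2K-1$ vertices has an independent set of size $K$, which by Lemma 13(b) would violate the capacity. So each bin receives at most $2K-2$ such jobs, and all bins together receive at most $n/4$.

Hence a good sequence has at least $n/4$ positions at which the arriving point is predictable for some bin.

Points of one part are pairwise non-collinear, so a bin holds $j\le KL$ jobs. By Lemma 12, at most $j+2L\binom j2\le K^2L^3$ points are predictable for it. Over all bins, at most $nL^4=\rho L^4|V|\le L^{-5}|V|$ points are predictable at any time. This set of points is determined by the preceding jobs.

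Choose $\lceil n/4\rceil$ predictable positions, and then choose the points one by one. This bounds the number of good sequences by $2^n|V|^nL^{-5n/4}$. Finally, $L^{5/4}\ge32$. ∎

For $\mathbf v\in V^n$, let $F(\mathbf v)$ be the number of tuples of positions $(t_1,\dots,t_L)$ such that $v_{t_i}$ lies in part $i$ and $v_{t_1},\dots,v_{t_L}$ form a line.

**Lemma 15.** *The random input satisfies $\mathbf E[F]\le2|\Lambda|\rho^L$.*

*Proof.* The value $F$ counts the tuples $(j_1,\dots,j_L)\in[m]^L$ for which the part-$i$ points of the lines $\lambda_{j_i}$ form a line. Group these tuples by the partition of $[L]$ into blocks of equal indices.

Fix a target line $\lambda$. A random line agrees with $\lambda$ on a one-element block with probability $\rho/m$. It agrees with $\lambda$ on a larger block with probability $1/|\Lambda|$. Each block has at most $m$ choices for its index.

Summing over $\lambda$, the partition into singletons contributes at most $|\Lambda|\rho^L$. Any other partition contributes at most $m$. Indeed, one large block together with the sum over $\lambda$ gives the factor $m$, and every further block gives a factor of at most $\rho\le1$.

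There are at most $L^L$ partitions. Moreover, $|\Lambda|\rho^L\ge mL^{12L}L^{-10L}\ge mL^L$. ∎

The input sequence is generated by choosing $m$ lines and then assigning their points to the $n$ positions. There are $|\Lambda|^mn!$ equally likely outcomes. An outcome that produces $\mathbf v$ is determined by listing the positions of the points of each $\lambda_j$. So at most $F(\mathbf v)^m$ outcomes produce $\mathbf v$.

If $F(\mathbf v)\le2^L|\Lambda|\rho^L$, the probability of $\mathbf v$ is therefore at most
$$\frac{(2\rho)^n}{n!}\le\Big(\frac{2e\rho}n\Big)^n=\Big(\frac{2e}{|V|}\Big)^n.$$
By Lemma 15 and Markov's inequality, the bound on $F$ fails with probability at most $2^{1-L}$. With Lemma 14, the input is good with probability at most $2^{1-L}+(e/8)^n<0.01$. ∎

### 6.3 Proofs of Theorems 9 and 10

Adding zero coordinates does not change an instance. Both theorems are trivial when the argument of $\psi$ is bounded, so we may assume $K\ge2$ below.

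*Proof of Theorem 9.* Let $K$ be the largest integer with $(8K)^{320K}\le\min(m,d/\ln m)$. Then $K$ has the claimed order of magnitude. Proposition 11 applies with $L=8K$, and $n/(8K)=m$.

Any scheduling algorithm yields a packing algorithm with $m$ bins: follow its choices and discard every job that would overflow. If the makespan is below $K$, nothing is discarded. So the makespan is at least $K$ with probability at least $0.99$. By averaging, some fixed job set with $\mathrm{OPT}=1$ has expected makespan at least $0.99K$. ∎

*Proof of Theorem 10.* If $\ln m\le\sqrt d$, the claim follows from Theorem 9, because $c^{\rm adv}\ge c^{\rm rom}$. Assume $\ln m>\sqrt d$.

Let $K$ be the largest integer with $K^{100K}\le d$. Put $L=64K^2\le K^8$ and $m_0=L^{40L}$. Then $\ln m_0\le L^3\le K^{24}$. It follows that $m_0\le m$ and $L^{8K}\ln m_0\le d$. Take the input of Proposition 11 for $m_0$ machines. It has $n=Lm_0$ jobs and allows $n/(8K)=8Km_0$ bins.

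Suppose $A$ is $K/2$-competitive in the adversarial model on $m$ machines. We build a packing algorithm from it. In advance, associate each of the $8Km_0$ bins with an independent, uniformly random machine. When a job arrives, give $t=\lfloor m/m_0\rfloor\ge m/(2m_0)$ copies of it to $A$. If a copy lands on a machine associated with a bin in which the job fits, put the job into one such bin. Otherwise discard it.

The sequence given to $A$ has optimal makespan $1$. By Markov's inequality, with probability at least $1/2$ the makespan of $A$ is at most $K-1$. Condition on any such run of $A$, which is independent of the association of bins with machines.

A bin holds only jobs of its machine, so no job fails to fit. The copies of each job occupy at least $t/K$ machines. Hence a given job is discarded with probability at most
$$\Big(1-\frac t{Km}\Big)^{8Km_0}\le e^{-4}.$$
So at least $n/2$ jobs are packed with overall probability at least $\frac12(1-2e^{-4})>0.01$. This contradicts Proposition 11. Therefore $c^{\rm adv}(m,d)\ge K/2=\Omega(\psi(d))$. ∎

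## A Missing proof in Section 3

*Proof of Lemma 4.* For $V\in[0,1]$ and real $\theta$, convexity gives
$$\mathbf E[e^{\theta V}]\le\exp\big((e^\theta-1)\mathbf E[V]\big).\tag{6}$$

(a) By [11, Theorem 4], the expectation of a continuous convex function of a sample sum is no larger without replacement than with replacement. So (6) gives $\mathbf E[e^{\theta h(S)}]\le\exp((e^\theta-1)\mu)$. Apply Markov's inequality with $\theta=1$ and $\theta=-1$, using $e-1<2$ and $1-1/e>1/2$.

(b) By (6), the variable $\exp\big(\sum_iV_i-(e-1)\sum_i\mathbf E[V_i\mid\text{past}]\big)$ has expectation at most $1$. Apply Markov's inequality.

(c) Use (6) with $\theta=\ln K$. Since $K-1\le K\ln K$, the process $K^{\sum_{i\le j}(V_i-K\beta)}$ is a nonnegative supermartingale starting at $1$. By Ville's maximal inequality, it reaches $K^K$ with probability at most $K^{-K}$. ∎
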